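\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\allowdisplaybreaks

\begin{document}
\title{The Quantum Mrs.\ Gerber's Lemma with\\ One Fermionic Gaussian Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conditional entropy of the modulo-two sum of two independent bits, each accompanied by quantum side information. Hirche and Reeb conjectured that, when the two individual conditional entropies are fixed, this entropy is minimized either by binary symmetric channels or by pure-state channels. We prove their bound when one source is arbitrary, of any finite dimension, and the other is a heralded mixture of fermionic Gaussian sources. This class contains every symmetric channel with a qubit output, every pair of pure states with any prior, and every classical source. The bound is attained for all values of the two entropies, and it extends to blocks of dependent bits. The proof represents a bit as a single Majorana operator. We show that 1) combining two Gaussian sources multiplies two scalar functions; 2) an arbitrary source can be replaced by a mixture of Gaussian sources; and 3) the remaining scalar problem has the conjectured solution. The conjecture remains open when neither source belongs to the class.
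\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a receiver holds noisy observations of two independent bits and wants to learn their modulo-two sum. This operation occurs at every check node of a belief propagation decoder and in every step of a polar transform \cite{RU}. For classical observations, Mrs.\ Gerber's lemma \cite{WZ} states that the receiver's uncertainty about the sum is smallest when both observations are outputs of binary symmetric channels (BSCs). The same operation occurs in polar coding and message passing for classical-quantum channels \cite{WG,RenesBP}, where the observations are quantum systems. The classical proof conditions on the values of the observations, so it does not apply to these channels.

The classical inequality is in fact false for quantum observations. Using channel duality \cite{RenesDual}, Hirche and Reeb \cite{HR} showed that pure-state channels violate it when the two conditional entropies add up to more than one bit. They proved a lower bound that is not tight, and they conjectured that the exact minimum is attained by BSCs below this threshold and by pure-state channels above it \cite[Conjecture~VII.1]{HR}. R\'enyi versions of the problem are studied in \cite{Hirche,HGT}, and \cite{HGT} solves the case of order two, in which the bound is an identity.

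Two special cases of the conjecture can be deduced from existing tools, and we do not claim them as new. If one observation is classical, Frenkel's integral formula \cite{Frenkel} replaces the other one by a classical observation, and \cite{WZ} applies. Duality then covers a pure-state channel with uniform input. Neither argument applies to a channel whose output states are mixed and do not commute. To our knowledge, the conjecture has been open even for two symmetric channels with qubit outputs. Such channels are the messages of the decoder in \cite{BMP}, and they underlie the bounds on binary codes in \cite{AG}. A further difficulty is that the dimension of the side information is unrestricted. Unlike classical problems of this type \cite{WW}, related quantum optimizations can require arbitrarily large dimensions \cite{Wolff,Stav}.

We approach the problem through fermionic Gaussian states \cite{Bravyi}. A bit with quantum side information can be written as a state of one Majorana operator and its environment. Two Majorana operators, unlike two bits, can be rotated into each other by any angle. This allows us to use the doubling argument that Geng and Nair \cite{GN} developed for real Gaussian channels. Related central limit arguments for fermions appear in \cite{Hudson,GG}. We measure the distance to Gaussianity with monotone metrics \cite{Petz}, and we relate these metrics to entropy by an identity of de Bruijn type, as is done for bosonic systems in \cite{KS,DT}.

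\subsection{Summary of Contributions}
Our results settle the conjecture for a class of sources on one side, with no restriction on the other side. They do not settle it for two unrestricted sources. The contributions are as follows.
\begin{itemize}
\item We prove the Hirche--Reeb bound when one of the two sources is a heralded mixture of fermionic Gaussian sources. In particular, it holds whenever one of the two channels is symmetric and has a qubit output. We also prove the corresponding $n$-letter inequality.
\item We associate a scalar function with each Gaussian source and express the entropy of a sum as an integral of the product of two such functions.
\item We prove that Gaussian mixtures are optimal among sources of all finite dimensions whenever the other source is a fixed Gaussian mixture.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:def} defines the problem and the class of Gaussian mixtures. Section~\ref{sec:results} states the results, and Section~\ref{sec:example} evaluates them for an amplitude damping channel. The product formula, the reduction to Gaussian mixtures, and the main bound are proved in Sections~\ref{sec:proof2}, \ref{sec:proof3}, and \ref{sec:proof1}, respectively. Section~\ref{sec:conclusion} contains concluding remarks.

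\subsection{Notation}
All systems are finite dimensional. Entropies are in nats, except for the numerical values in Section~\ref{sec:example}. The binary entropy function is $H_b$, its inverse $H_b^{-1}$ takes values in $[0,1/2]$, and $p*q=p(1-q)+q(1-p)$. The Pauli matrices on qubit $k$ are $\sX_k,\sY_k,\sZ_k$, and $Y^*$ is the adjoint of $Y$. For a function $g:(1,\infty)\to[0,1]$, we write
\begin{align}
\cI(g)=-\frac12\int_1^\infty\ln\Big(1-\frac{g(v)}{v^2}\Big)\,dv.\label{eq:calI}
\end{align}
For a constant $\beta\in[0,1]$, direct integration gives $\cI(\beta)=\ln2-H_b\big((1-\sqrt\beta)/2\big)$.

\section{Problem Definitions}\label{sec:def}
\subsection{Information Combining}
Let $X$ be a bit with any distribution, and let a system $B$ be in the state $\rho_x$ when $X=x$. Put $\sigma_x=P_X(x)\rho_x$.

\begin{definition}\normalfont
The \emph{source} associated with $(X,B)$ is $S=(A,D)$, where $A=\sigma_0+\sigma_1$ and $D=\sigma_0-\sigma_1$. We write $H(S)=H(X|B)$ and $I(S)=\ln2-H(S)$. For independent sources $S_1$ and $S_2$, the bit $X_1\oplus X_2$ with side information $B_1B_2$ is the source
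\begin{align}
S_1\boxtimes S_2=(A_1\otimes A_2,\;D_1\otimes D_2).
\end{align}
The \emph{heralded mixture} of finitely many sources $S_i$ with probabilities $\pi_i$ is $(\bigoplus_i\pi_iA_i,\bigoplus_i\pi_iD_i)$. Two sources $S$ and $S'$ are \emph{equivalent} if $H(T\boxtimes S)=H(T\boxtimes S')$ for every source $T$.\hfill$\lozenge$
\end{definition}

The quantities $H(S)$ and $H(T\boxtimes S)$ are affine under heralded mixtures. They do not change under isometries on $B$ or under the relabeling $D\mapsto-D$. Equivalent sources have the same entropy, as one sees by choosing a source $T$ with $H(T)=0$. Define
\begin{align}
\Gamma_0(H_1,H_2)&=H_b\big(H_b^{-1}(H_1)*H_b^{-1}(H_2)\big),\\
\Gamma(H_1,H_2)&=\begin{cases}\Gamma_0(H_1,H_2),&H_1+H_2\leq\ln2,\\ H_1+H_2-\ln2+\Gamma_0(\ln2-H_1,\ln2-H_2),&H_1+H_2\geq\ln2.\end{cases}\label{eq:Gamma}
\end{align}
The two expressions agree when $H_1+H_2=\ln2$. The classical lower bound is $\Gamma_0$, and the conjecture in \cite{HR} is that
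\begin{align}
H(S_1\boxtimes S_2)\geq\Gamma\big(H(S_1),H(S_2)\big).\label{eq:HR}
\end{align}

\subsection{Gaussian Sources}
On $n$ qubits, the Majorana operators $\eta_{2k-1}=\sZ_1\cdots\sZ_{k-1}\sX_k$ and $\eta_{2k}=\sZ_1\cdots\sZ_{k-1}\sY_k$ are anticommuting self-adjoint unitaries that satisfy $\sZ_k=-i\eta_{2k-1}\eta_{2k}$.

\begin{definition}\label{def:gauss}\normalfont
Let $z_k\in[0,1)$ and $x_k\in\mathbb R$ satisfy $\sum_{k=1}^nx_k^2/(1-z_k^2)\leq1$. Put
\begin{align}
A_G=\prod_{k=1}^n(1+z_k\sZ_k),\qquad L=\sum_{k=1}^nx_k\eta_{2k-1},\qquad Q_G=\frac{A_GL+LA_G}{2}.
\end{align}
The source $G=(2^{-n}A_G,2^{-n}Q_G)$ is called \emph{Gaussian}, and its \emph{profile} is
\begin{align}
g(v)=\sum_{k=1}^n\frac{x_k^2v^2}{v^2-z_k^2},\qquad v>1.\label{eq:profile}
\end{align}
A \emph{Gaussian mixture} is a source that is equivalent to a heralded mixture of Gaussian sources.\hfill$\lozenge$
\end{definition}

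The pair $G$ is a valid source because
\begin{align}
A_G^{-1/2}Q_GA_G^{-1/2}=\sum_k\frac{x_k}{\sqrt{1-z_k^2}}\,\eta_{2k-1},\label{eq:valid}
\end{align}
and the square of this operator is a scalar that is at most one. The profile takes values in $[0,1]$. For $n=1$, the two states have Bloch vectors $(\pm x,0,z)$. This is a BSC if $z=0$ and a pure-state channel if $x^2+z^2=1$.

\begin{proposition}\label{prop:class}
The following sources, and their heralded mixtures, are Gaussian mixtures:
\begin{enumerate}
\item every source with classical side information;
\item every source on a qubit with $\det\sigma_0=\det\sigma_1$.
\end{enumerate}
The second family contains every qubit channel with uniform input and unitarily equivalent output states, and every pair of pure states with any prior.
\end{proposition}
\begin{IEEEproof}
A classical source is a heralded mixture of one-dimensional sources $(1,x)$, each equivalent to the Gaussian source with parameters $z=0$ and $x$. For a qubit source, choose a basis such that $A=(1+z\sZ)/2$ with $z\geq0$ and $D$ is real. If $z=1$, the source is classical. Otherwise, the equality of the determinants reads $\Tr(A^{-1}D)=0$, so $D=(x\sX+y(z+\sZ))/2$ for some real $x$ and $y$. The condition $-A\leq D\leq A$ reads $x^2/(1-z^2)+y^2\leq1$. The Gaussian source with $(z_1,z_2)=(z,0)$ and $(x_1,x_2)=(x,y)$ has $Q_G=x\sX_1+y(z+\sZ_1)\sX_2$. In the eigenbasis of $\sX_2$, it is a heralded mixture of $(A,D)$ and $(A,-\sZ D\sZ)$, which are equivalent.
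\end{IEEEproof}

\section{Entropy Bounds}\label{sec:results}
\subsection{The Hirche--Reeb Bound}
Our main result is the following theorem, which is proved in Section~\ref{sec:proof1}.

\begin{theorem}\label{th:main}
Inequality \eqref{eq:HR} holds for every source $S_1$ and every Gaussian mixture $S_2$. For every $(H_1,H_2)\in[0,\ln2]^2$, equality is attained by two BSCs if $H_1+H_2\leq\ln2$ and by two pure-state channels if $H_1+H_2\geq\ln2$.
\end{theorem}

By the chain rule, Theorem~\ref{th:main} also gives the tight variable-node bound $H(X_2|X_1\oplus X_2,B_1B_2)\leq H_1+H_2-\Gamma(H_1,H_2)$ for these sources. Since $S_1$ is unrestricted, the usual single-letterization applies as well.

\begin{corollary}\label{cor:n}
Let $X^n$ be arbitrary bits with quantum side information $B$. Let $(Z_i,C_i)$, $i=1,\dots,n$, be independent copies of a Gaussian mixture $S_2$ that are independent of $(X^n,B)$. With $Y_i=X_i\oplus Z_i$, we have
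\begin{align}
\frac1nH(Y^n|BC^n)\geq\Gamma\Big(\frac1nH(X^n|B),H(S_2)\Big).
\end{align}
\end{corollary}
\begin{IEEEproof}
Let $S_1$ be the uniform heralded mixture over $i$ of the bits $X_i$ with side information $(B,X^{i-1})$, so that $nH(S_1)=H(X^n|B)$. We have
\begin{align}
H(Y^n|BC^n)\overset{(a)}{\geq}\sum_{i=1}^nH(Y_i|BC^nX^{i-1}Z^{i-1})\overset{(b)}{=}\sum_{i=1}^nH(Y_i|BX^{i-1}C_i)=nH(S_1\boxtimes S_2)
\end{align}
where $(a)$ follows from the chain rule and data processing, and $(b)$ follows from independence. Now apply Theorem~\ref{th:main}.
\end{IEEEproof}

\subsection{Combining Gaussian Sources}
The next theorem, proved in Section~\ref{sec:proof2}, shows that profiles multiply under information combining.

\begin{theorem}\label{th:product}
If $G_1$ and $G_2$ are Gaussian sources with profiles $g_1$ and $g_2$, then
\begin{align}
I(G_1)=\cI(g_1),\qquad I(G_1\boxtimes G_2)=\cI(g_1g_2).
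\end{align}
\end{theorem}

\subsection{Optimality of Gaussian Mixtures}
The last theorem, proved in Section~\ref{sec:proof3}, removes the optimization over general quantum side information.

\begin{theorem}\label{th:reduce}
For every source $S_1$, every Gaussian mixture $S_2$, and every $\epsilon>0$, there is a Gaussian mixture $\widetilde S_1$ such that
\begin{align}
H(\widetilde S_1)\geq H(S_1),\qquad H(\widetilde S_1\boxtimes S_2)\leq H(S_1\boxtimes S_2)+\epsilon.
\end{align}
\end{theorem}

\begin{remark}
Theorems~\ref{th:product} and \ref{th:reduce} express the minimum output entropy for a fixed Gaussian mixture $S_2$, i.e., the quantum counterpart of the function studied in \cite{WW}, as an optimization over mixtures of the scalar functions \eqref{eq:profile}.
\end{remark}

\section{Amplitude Damping Example}\label{sec:example}
Consider two copies of the Gaussian source $G$ with Bloch vectors $(\pm x,0,z)$. With $s_\pm=(\sqrt{x^4+4z^2}\pm x^2)/2$, we have
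\begin{align}
1-\frac{g(v)^2}{v^2}=\frac{(v^2-s_+^2)(v^2-s_-^2)}{(v^2-z^2)^2},
\end{align}
so Theorem~\ref{th:product} gives
\begin{align}
H(G\boxtimes G)=\ln2+H_b\Big(\frac{1-s_+}{2}\Big)+H_b\Big(\frac{1-s_-}{2}\Big)-2H_b\Big(\frac{1-z}{2}\Big).
\end{align}
Sending the eigenstates of $\sX$ through an amplitude damping channel with damping probability $1/2$ gives $z=x^2=1/2$. The output states are mixed and do not commute. We obtain $H(G)\approx0.543$ bits and $H(G\boxtimes G)\approx0.762$ bits. Theorem~\ref{th:main} shows that no source with the same entropy as $G$, in any dimension, can bring the entropy of its sum with $G$ below $\Gamma\approx0.753$ bits. This value is attained by two pure-state channels, and it lies below the classical bound $\Gamma_0\approx0.758$ bits.

\section{Proof of Theorem~\ref{th:product}}\label{sec:proof2}
We prove upper and lower bounds on the information of the sum of an arbitrary source and a Gaussian source. These bounds coincide when both sources are Gaussian, and they are used again in Section~\ref{sec:proof3}.

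\subsection{Fermionic Representation}
For a finite set $N$ of anticommuting self-adjoint unitaries, called generators, let $\Cl(N)$ be the Clifford algebra that they generate. Its normalized trace $\tau$ vanishes on all nonempty products of distinct generators. An element is even or odd according to the degrees of its monomials. Elements on disjoint sets of generators commute if one of them is even and anticommute if both are odd, and $\tau$ factorizes over disjoint sets.

A \emph{state} is an even element $\rho\geq0$ with $\tau(\rho)=1$. Its marginal on a subset of the generators is obtained by deleting every monomial that contains another generator. This map is completely positive and trace preserving (CPTP). Put $\Phi(\rho)=\tau(\rho\ln\rho)$. For disjoint sets $F$ and $M$, the mutual information
\begin{align}
I(F;M)=\Phi(\rho_{FM})-\Phi(\rho_F)-\Phi(\rho_M)
\end{align}
is the relative entropy between $\rho_{FM}$ and $\rho_F\rho_M$. We use the fact that relative entropy does not increase under CPTP maps \cite{Lindblad}.

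A \emph{fermionic source} on $N$ is a pair $W=(A,Q)$ of self-adjoint elements of $\Cl(N)$, with $A$ even and $Q$ odd, such that
\begin{align}
\rho=A+iQ\gamma
\end{align}
is a state for an additional generator $\gamma$. The source is \emph{faithful} if $\rho>0$. For $t\in[0,1]$, we write $W_t=(A,tQ)$ and $\rho_t=A+itQ\gamma$.

\textbf{The Channel of a Source}: For any set $F$ of further generators, define
\begin{align}
\cN_W(f_0+f_1\gamma)=f_0A+f_1Q,\qquad f_0,f_1\in\Cl(F).
\end{align}
This map preserves the trace. To see that it is completely positive, take a new generator $\nu$, the state $\tilde\rho=A+i\nu Q$, and the projection $\Pi=(1+i\gamma\nu)/2$. Expanding the product shows that $\cN_W(Y)$ is twice the marginal on $F\cup N$ of $\Pi\tilde\rho^{1/2}Y\tilde\rho^{1/2}\Pi$.

For fermionic sources on disjoint sets $N_1$ and $N_2$, it follows that $\omega=\cN_{W_2}(\rho_1)=A_1A_2+iQ_1Q_2$ is a state. We define
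\begin{align}
I(W_1)=\Phi(\rho_1)-\Phi(A_1),\qquad I(W_1\boxtimes W_2)=\Phi(\omega)-\Phi(A_1)-\Phi(A_2).\label{eq:fermI}
\end{align}
These are the mutual informations $I(N_1;\gamma)$ and $I(N_1;N_2)$. The first is the special case of the second in which $W_2$ is the \emph{perfect} source $(1,\eta)$ on one generator $\eta$.

\textbf{Representation of Sources}: Let $S$ be a source on $\mathbb C^d$. Multiply its two matrices by $d$, call the result $(\hat A,\hat D)$, and put $\tr=\Tr/d$. With $\varphi(s)=s\ln s$, we have
\begin{align}
I(S)=\tfrac12\tr\varphi(\hat A+\hat D)+\tfrac12\tr\varphi(\hat A-\hat D)-\tr\varphi(\hat A).\label{eq:matI}
\end{align}
Call a word in two letters even if its second letter occurs an even number of times. We say that $W=(A,Q)$ \emph{represents} $S$ if $\tau(\mathsf w(A,Q))=\tr\mathsf w(\hat A,\hat D)$ for every even word $\mathsf w$.

\begin{lemma}\label{lem:rep}
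Every source, padded with zeros to a dimension $2^k$, has a representation, which is faithful if the padded matrices $\sigma_0$ and $\sigma_1$ are positive definite. A Gaussian source is represented by $(A_G,Q_G)$. If $W_j$ represents $S_j$ for $j=1,2$, then $I(W_1)=I(S_1)$ and $I(W_1\boxtimes W_2)=I(S_1\boxtimes S_2)$.
\end{lemma}
\begin{IEEEproof}
The even part of the Clifford algebra on $2k+1$ generators is the algebra of $2^k\times2^k$ matrices. Place $\hat A$ and $\hat D$ in it, take one more generator $\eta$, and use $(\hat A,\hat D\eta)$. The spectrum of $\rho$ is then that of $\hat A\pm\hat D$. For a Gaussian source, the $n$-qubit matrices form $\Cl(\eta_1,\dots,\eta_{2n})$, and $A_G+iQ_G\gamma\geq0$ by \eqref{eq:valid}.

For the last claim, expand $\omega^m$. Words that are not even have zero trace. In a word with $2r$ factors $iQ_1Q_2$, moving all letters of the first source to the left produces the sign $(-1)^{r(2r-1)}$, which cancels $i^{2r}$. Hence,
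\begin{align}
\tau(\omega^m)=\sum_{\mathsf w\text{ even},\,|\mathsf w|=m}\tau(\mathsf w(A_1,Q_1))\,\tau(\mathsf w(A_2,Q_2))=\frac12\sum_\pm\tr(\hat A_1\otimes\hat A_2\pm\hat D_1\otimes\hat D_2)^m.
\end{align}
Approximating $\varphi$ by polynomials and using \eqref{eq:matI} proves the second equality. The first follows by taking $W_2$ to be perfect.
\end{IEEEproof}

\subsection{Two Quadratic Functionals}
For a state $\omega>0$, define the linear maps
\begin{align}
\sJ(Y)=\frac{\omega Y+Y\omega}{2},\qquad \Delta(Y)=\sJ^{-1}\Big(\frac{\omega Y-Y\omega}{2}\Big),\qquad \sR_v(Y)=\frac{(v+1)\omega Y+(v-1)Y\omega}{2}.
\end{align}
They commute and are self-adjoint for the inner product $\tau(Y^*Y')$. Moreover, $\sJ>0$, the spectrum of $\Delta$ lies in $(-1,1)$, and $\sR_v=\sJ(v+\Delta)$. For $v\geq1$, put
\begin{align}
\cE_\omega(Y)=\tau(Y^*\sR_vY),\qquad \|\xi\|_\omega^2=\tau(\xi^*\sR_v^{-1}\xi)=\max_Y\big[2\operatorname{Re}\tau(Y^*\xi)-\cE_\omega(Y)\big],\label{eq:norm}
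\end{align}
where the dependence on $v$ is suppressed. If $\cN$ is CPTP and $\cN(\omega)>0$, the Schwarz inequality for its adjoint $\cN^\dagger$ gives $\cE_\omega(\cN^\dagger Y)\leq\cE_{\cN(\omega)}(Y)$. Thus, as in \cite{Petz},
\begin{align}
\|\cN(\xi)\|_{\cN(\omega)}\leq\|\xi\|_\omega.\label{eq:mono}
\end{align}
For a faithful source $W=(A,Q)$ and $t\in[0,1]$, define
\begin{align}
c_W(v)=\|Q\|_A^2,\qquad k_{W,t}(v)=\min_{\lambda\in\mathbb C}\|Q+\lambda A\gamma\|_{\rho_t}^2,\qquad g_W(v)=v\,c_W(v).
\end{align}

\begin{lemma}\label{lem:ck}
The function $g_W$ is the profile of a Gaussian source. For each $v>1$, there is a positive measure $\mu$ on $[0,1)$, of total mass $c_W(v)$, such that
\begin{align}
k_{W,t}(v)=\int\frac{d\mu(s)}{1-t^2s}\leq v\qquad\text{for all }t\in[0,1].\label{eq:kspec}
\end{align}
\end{lemma}
\begin{IEEEproof}
Decompose $Q$ into eigenvectors of the map $\Delta$ associated with $A$. Taking adjoints exchanges the eigenvalues $z$ and $-z$, and $Q=Q^*$. Thus, $c_W(v)=\sum_kx_k^2v/(v^2-z_k^2)$ for some real $x_k$ and $z_k\in[0,1)$. At $v=1$, we obtain
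\begin{align}
\sum_k\frac{x_k^2}{1-z_k^2}=\tau(QA^{-1}Q)\leq\tau(A)=1,
\end{align}
because $A\pm iQ\gamma\geq0$ implies $QA^{-1}Q=(iQ\gamma)A^{-1}(iQ\gamma)\leq A$. This proves the first claim.

Minimizing over $\lambda$ restricts the maximum in \eqref{eq:norm} to those $Y$ that satisfy $\tau(Y^*A\gamma)=0$. By parity, it suffices to take $Y=O+w\gamma$, with $O\in\Cl(N)$ odd and $w\in\Cl(N)$ even. Therefore,
\begin{align}
k_{W,t}=\max_{O,\,w:\ \tau(Aw)=0}\big[2\operatorname{Re}\tau(O^*Q)-\cE_{\rho_t}(O+w\gamma)\big].\label{eq:kvar}
\end{align}
Regard the admissible $O$ and $w\gamma$ as elements of two real Hilbert spaces with squared norm $\cE_A$. Counting the factors $\gamma$ shows that
\begin{align}
\cE_{\rho_t}(O+w\gamma)=\cE_A(O)+\cE_A(w\gamma)+2t\langle TO,w\gamma\rangle
\end{align}
for a linear map $T$ that does not depend on $t$. Positive definiteness at $t=1$ gives $\|T\|<1$. Write $\operatorname{Re}\tau(O^*Q)=\langle O,q\rangle$, so that $\langle q,q\rangle=c_W$. Maximizing over $w$ and then over $O$ gives $k_{W,t}=\langle q,(1-t^2T^*T)^{-1}q\rangle$, which is the integral in \eqref{eq:kspec}. Finally, for the state $\rho_1=\rho$ we have $\sR_v(-i\gamma)=Q-ivA\gamma$, and this element has squared norm $v$. Hence, $k_{W,t}\leq k_{W,1}\leq v$.
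\end{IEEEproof}

\subsection{A de Bruijn Identity}
From now on, we identify a Gaussian source $G$ with $(A_G,Q_G)$, and we put $c(v)=g(v)/v\leq1/v$.

\begin{lemma}\label{lem:sandwich}
For every faithful source $W$, every Gaussian source $G$, and every $t\in(0,1)$, we have
\begin{align}
\cI(t^2g_Wg)\leq I(W_t\boxtimes G)\leq-\frac12\int_1^\infty\ln\big(1-t^2k_{W,t}(v)c(v)\big)\,dv.\label{eq:sandwich}
\end{align}
\end{lemma}
\begin{IEEEproof}
\textbf{Mode Relations}: For $k=1,\dots,n$, put
\begin{align}
L_{\pm k}=x_k\frac{1\pm\sZ_k}{2}\,\eta_{2k-1},\qquad z_{\pm k}=\pm z_k,\qquad \alpha_{\pm k}=\frac{x_k^2}{2}.
\end{align}
Then $L=\sum_jL_j$, $L_j^*=L_{-j}$, and $c(v)=\sum_j\alpha_j/(v+z_j)$. The anticommutator $L_jL_l+L_lL_j$ is $2\alpha_j$ if $l=-j$ and zero otherwise. Furthermore,
\begin{align}
(1-z_j)A_GL_j=(1+z_j)L_jA_G,\qquad Q_G=\sum_l\frac{A_GL_l}{1+z_l}.
\end{align}
These relations imply
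\begin{align}
(1+z_j)L_jQ_G+(1-z_j)Q_GL_j=(1-z_j)A_G\sum_l\frac{L_jL_l+L_lL_j}{1+z_l}=2\alpha_jA_G.\label{eq:car}
\end{align}
In particular, $\tau(L_jQ_G)=\alpha_j$. Since $L^2$ is a scalar, $L$ commutes with $Q_G$.

Define
\begin{align}
\omega=AA_G+itQQ_G,\qquad \xi=tQA_G,\qquad \zeta=AQ_G.
\end{align}
We have $\omega=\cN_G(\rho_t)>0$ because $\rho_t>0$ and $\cN_G(1)=A_G>0$. The maps $\sJ$, $\Delta$, and $\sR_v$ below are those associated with $\omega$. Since $L_j$ anticommutes with $Q$, \eqref{eq:car} gives
\begin{align}
\sJ(\Delta-z_j)L_j=\frac{(1-z_j)\omega L_j-(1+z_j)L_j\omega}{2}=i\alpha_j\xi,\qquad \sJ(L)=\zeta.\label{eq:key}
\end{align}

\textbf{Derivative of the Information}: Put $\chi(v)=\tau(\xi\sR_v^{-1}\xi)$ for $|v|>1$. This function is odd because $\xi=\xi^*$ and $(\sR_vY)^*=-\sR_{-v}(Y^*)$. We obtain
\begin{align}
t\frac{d}{dt}I(W_t\boxtimes G)&=\tau(itQQ_G\ln\omega)\nonumber\\
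&\overset{(a)}{=}-i\,\tau\big(\xi\,\artanh(\Delta)L\big)\nonumber\\
&\overset{(b)}{=}-i\sum_j\tau\big(\xi\,(\artanh\Delta-\artanh z_j)L_j\big)\nonumber\\
&\overset{(c)}{=}-\frac i2\sum_j\int_{|v|>1}\frac{\tau\big(\xi\,(v+\Delta)^{-1}(\Delta-z_j)L_j\big)}{v+z_j}\,dv\nonumber\\
&\overset{(d)}{=}\int_1^\infty c(v)\chi(v)\,dv\label{eq:debruijn}
\end{align}
where $(a)$ follows from $\xi L-L\xi=2tQQ_G$ and $(\ln\omega)Y-Y\ln\omega=2\artanh(\Delta)Y$, $(b)$ follows from $\tau(\xi L_j)=0$, $(c)$ follows from
\begin{align}
\artanh s-\artanh z=\frac{s-z}{2}\int_{|v|>1}\frac{dv}{(v+s)(v+z)},\qquad s,z\in(-1,1),
\end{align}
and $(d)$ follows from \eqref{eq:key} and because $c$ and $\chi$ are odd.

\textbf{Bounds on the Integrand}: Fix $v>1$ and put $O_v=\sum_jL_j/(v+z_j)$. By \eqref{eq:key}, we have $\sR_vO_v=\zeta+ic\xi$. Moreover, $\tau(O_v^*\xi)=0$ and $\tau(O_v^*\zeta)=c$. Thus, $\zeta+ic\xi$ is orthogonal to $\xi$ for the norm \eqref{eq:norm}, and
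\begin{align}
\|\zeta+ic\xi\|_\omega^2=c.\label{eq:resid}
\end{align}
It follows that $\|\xi+\lambda\zeta\|_\omega^2=|1-i\lambda c|^2\chi+|\lambda|^2c$, so
\begin{align}
\kappa:=\min_\lambda\|\xi+\lambda\zeta\|_\omega^2=\frac{\chi}{1+c\chi},\qquad c\chi=\frac{c\kappa}{1-c\kappa}.
\end{align}
The element $\xi+\lambda\zeta$ is the image of $tQ+\lambda A\gamma$ under $\cN_G$, and its marginal on $N$ is $tQ$. Two applications of \eqref{eq:mono} give
\begin{align}
t^2c_W\leq\kappa\leq t^2k_{W,t}.
\end{align}
By Lemma~\ref{lem:ck}, $k_{W,t}$ is nondecreasing in $t$ and $k_{W,t}\,c\leq1$. Hence, for $0<s\leq t$,
\begin{align}
\int_1^\infty\frac{s\,c_Wc}{1-s^2c_Wc}\,dv\leq\frac{d}{ds}I(W_s\boxtimes G)\leq\int_1^\infty\frac{s\,k_{W,t}\,c}{1-s^2k_{W,t}\,c}\,dv.
\end{align}
Integrating from $s=0$, where the information is zero, proves \eqref{eq:sandwich}.
\end{IEEEproof}

\subsection{The Gaussian Case}
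\begin{IEEEproof}[Proof of Theorem~\ref{th:product}]
The derivation of \eqref{eq:resid} holds for any fermionic source $(A,tQ)$ for which $\omega>0$. Let $G$ be a faithful Gaussian source. Applying \eqref{eq:resid} with $(A,tQ)=(1,0)$ gives $c_G=c$. Applying it with $(A,tQ)=(1,-\gamma)$, for which $\omega=A_G+iQ_G\gamma$, gives $k_{G,1}\leq c$. By \eqref{eq:kspec}, we conclude that $k_{G,t}=c_G=c$ for all $t$.

For $s<1$, the Gaussian source $(G_1)_s$ is faithful and has profile $s^2g_1$. For $W=(G_1)_s$ and $G=G_2$, the two bounds in \eqref{eq:sandwich} therefore coincide and equal $\cI(s^2t^2g_1g_2)$. Letting $s,t\to1$ and using monotone convergence gives $I(G_1\boxtimes G_2)=\cI(g_1g_2)$. The Gaussian source with $n=1$, $z=0$, and $x=1$ is perfect and has profile $1$. Taking it as $G_2$ gives $I(G_1)=\cI(g_1)$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:reduce}}\label{sec:proof3}
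We split two copies of a source into two new sources. On average, this preserves $I(W)$ and does not decrease $I(W\boxtimes G)$, and repeated splitting closes the gap in Lemma~\ref{lem:sandwich}.

\subsection{Doubling}
Let $W=(A,Q)$ be faithful, and let $(A',Q')$ be a copy of it on new generators $N'$ and $\gamma'$. The elements $a=(\gamma+\gamma')/\sqrt2$ and $b=(\gamma'-\gamma)/\sqrt2$ are again generators, and $ab=\gamma\gamma'$. Expanding the product of the two states gives
\begin{align}
\rho\rho'=\rho^-+iQ^+b,\qquad \rho^-=AA'+iQ^-a,
\end{align}
where
\begin{align}
Q^-=\frac{QA'+AQ'}{\sqrt2},\qquad Q^+=\frac{AQ'-QA'}{\sqrt2}-iQQ'a.
\end{align}
Thus, $W^-=(AA',Q^-)$ and $W^+=(\rho^-,Q^+)$ are faithful sources on $F=N\cup N'$ and $F\cup\{a\}$, respectively.

\begin{lemma}\label{lem:double}
For every Gaussian source $G$, every $t\in[0,1)$, and every $v>1$, we have
\begin{align}
I(W^-)+I(W^+)&=2I(W),\label{eq:d1}\\
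I(W^-\boxtimes G)+I(W^+\boxtimes G)&\geq2I(W\boxtimes G),\label{eq:d2}\\
\frac{c_{W^-}+c_{W^+}}{2}-c_W&\geq\frac{1-t^2}{4}\,(k_{W,t}-c_W).\label{eq:d3}
\end{align}
\end{lemma}
\begin{IEEEproof}
Equation \eqref{eq:d1} follows from \eqref{eq:fermI} because $\Phi$ is additive on products of states on disjoint sets.

\textbf{Rotation Invariance}: Take two copies $G$ and $G'$ on sets $M=\{\eta_j\}$ and $M'=\{\eta_j'\}$. Let $\mathcal R$ be the automorphism defined by
\begin{align}
\eta_j\mapsto\frac{\eta_j+\eta_j'}{\sqrt2},\qquad \eta_j'\mapsto\frac{\eta_j'-\eta_j}{\sqrt2}.
\end{align}
It fixes $\eta_j\eta_j'$ and $\eta_j\eta_l+\eta_j'\eta_l'$. It therefore fixes each product $(1+z_k\sZ_k)(1+z_k\sZ_k')$ and hence $K=A_GA_G'$. Put
\begin{align}
q=Q_GA_G'=\frac{KL+LK}{2},\qquad q'=A_GQ_G'=\frac{KL'+L'K}{2}.
\end{align}
Then $\mathcal Rq=(q+q')/\sqrt2$ and $\mathcal Rq'=(q'-q)/\sqrt2$. Furthermore,
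\begin{align}
4Q_GQ_G'=KLL'+LL'K+LKL'-L'KL
\end{align}
is fixed by $\mathcal R$, since both $LL'$ and $LKL'-L'KL$ are fixed.

Applying $\cN_G$ to $\gamma$ and $\cN_{G'}$ to $\gamma'$ maps $1,\gamma,\gamma',\gamma\gamma'$ to $K,q,q',Q_GQ_G'$, respectively, and preserves left coefficients in $\Cl(F)$. By the preceding identities, this is the same as applying $\cN_G$ to $a$ and $\cN_{G'}$ to $b$, followed by $\mathcal R$.

\textbf{Chain Rule}: Apply $\cN_G$ to $a$ and $\cN_{G'}$ to $b$ in the state $\rho\rho'$. For the resulting state, we obtain
\begin{align}
2I(W\boxtimes G)&\overset{(a)}{=}I(F;MM')\nonumber\\
&\overset{(b)}{=}I(F;M)+I(FM;M')\nonumber\\
&\overset{(c)}{\leq}I(W^-\boxtimes G)+I(W^+\boxtimes G)
\end{align}
where $(a)$ follows because $\mathcal R$ acts only on $M\cup M'$ and turns this state into two independent copies of $AA_G+iQQ_G$, and $(b)$ follows because the marginal on $M\cup M'$ is the product $K$. In $(c)$, the first terms are equal. The second terms satisfy the inequality by data processing, since $M$ is obtained from $a$ through $\cN_G$. This proves \eqref{eq:d2}.

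\textbf{Gain in the Quadratic Functional}: Let $O$ be an odd maximizer in \eqref{eq:norm} for $c_W$, and let $O'$ be its copy. The test element $(O+O')/\sqrt2$ shows that $c_{W^-}\geq c_W$.

Next, let $(O,w)$ be a maximizer in \eqref{eq:kvar} for $t=1/\sqrt2$, and let $(O',w')$ be its copy. Put $Y_0=O+wa$, $Y_1=O'+w'a$, and $Y=(Y_1-Y_0)/\sqrt2$. By parity, $\tau(Y^*Q^+)=\tau(O^*Q)$. The marginal of $\rho^-$ on $N\cup\{a\}$ is $A+iQa/\sqrt2$, and the analogous statement holds for $N'$. Thus,
\begin{align}
\cE_{\rho^-}(Y_0)=\cE_{\rho^-}(Y_1)=\cE_{\rho_{1/\sqrt2}}(O+w\gamma).
\end{align}
The cross terms between $Y_0$ and $Y_1$ vanish. Indeed, each of the three summands of $\rho^-$ has the factor $A$ on $N$ or the factor $A'$ on $N'$, and the traces of $O$, $w$, $O'$, and $w'$ against these factors are zero. Using $Y$ in \eqref{eq:norm} therefore gives $c_{W^+}\geq k_{W,1/\sqrt2}$.

With $\mu$ as in \eqref{eq:kspec}, we have
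\begin{align}
k_{W,1/\sqrt2}-c_W\geq\frac12\int s\,d\mu(s),\qquad k_{W,t}-c_W\leq\frac{1}{1-t^2}\int s\,d\mu(s).
\end{align}
These bounds prove \eqref{eq:d3}.
\end{IEEEproof}

\subsection{Iteration}
\begin{IEEEproof}[Proof of Theorem~\ref{th:reduce}]
Pad $S_1$ to a dimension $d=2^k$ and replace each $\sigma_x$ by $(1-\epsilon')\sigma_x+\epsilon'/(2d)$. By concavity, this does not decrease $H(S_1)$. By continuity, its effect on $H(S_1\boxtimes S_2)$ vanishes as $\epsilon'\to0$. We may therefore assume that $S_1$ has a faithful representation $W$.

Put $W^{(0)}=W$, and let $W^{(m+1)}$ be $(W^{(m)})^-$ or $(W^{(m)})^+$ with equal probability. For an integer $\ell\geq1$, let $V=W^{(m)}$, where $m$ is independent and uniform on $\{0,\dots,\ell-1\}$. The random source $V$ takes finitely many values. Let $\widetilde S_1$ be the heralded mixture of the Gaussian sources with profiles $g_V$, which exist by Lemma~\ref{lem:ck}.

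\textbf{Input Entropy}: We have
\begin{align}
I(S_1)\overset{(a)}{=}\mathbb E\,I(V)\overset{(b)}{\geq}\mathbb E\,\cI(g_V)\overset{(c)}{=}I(\widetilde S_1)
\end{align}
where $(a)$ follows by \eqref{eq:d1}, $(b)$ follows from the lower bound in \eqref{eq:sandwich} with a perfect $G$ and $t\to1$, and $(c)$ follows from Theorem~\ref{th:product}.

\textbf{Output Entropy}: Fix $t\in(0,1)$. Summing \eqref{eq:d3} over $m$ and using $0\leq c_{W^{(m)}}\leq1/v$ gives
\begin{align}
\mathbb E\big[k_{V,t}(v)-c_V(v)\big]\leq\frac{4}{\ell(1-t^2)v}.\label{eq:telescope}
\end{align}
For every Gaussian source $G$, we obtain
\begin{align}
I(W_t\boxtimes G)&\overset{(a)}{\leq}\mathbb E\,I(V_t\boxtimes G)\nonumber\\
&\overset{(b)}{\leq}\mathbb E\,\cI(g_Vg)+\frac{1}{2(1-t^2)}\int_1^\infty\mathbb E[k_{V,t}-c_V]\,c\,dv\nonumber\\
&\overset{(c)}{\leq}I(\widetilde S_1\boxtimes G)+\frac{2}{\ell(1-t^2)^2}\label{eq:iter}
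\end{align}
where $(a)$ follows by applying \eqref{eq:d2} to the Gaussian source $G_t$, since the factor $t$ can be moved between the two sources. Step $(b)$ follows from the upper bound in \eqref{eq:sandwich}, because $t^2k_{V,t}\,c\leq t^2$ and the slope of $-\ln(1-s)$ on $[0,t^2]$ is at most $1/(1-t^2)$. Step $(c)$ follows from Theorem~\ref{th:product}, \eqref{eq:telescope}, and $c\leq1/v$.

The source $\widetilde S_1$ does not depend on $G$, so \eqref{eq:iter} can be averaged over the Gaussian components of $S_2$. Choosing first $t$ close to one and then $\ell$ large completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof1}
It remains to solve a scalar problem. Throughout this section, $p=1/v^2$, $m=1/(v^2-1)$, and $\langle\phi\rangle=\frac12\int_1^\infty\phi(v)\,dv$. For $g:(1,\infty)\to[0,1]$, put
\begin{align}
\iota_g=-\ln(1-gp),\qquad f_g=\frac{g(1-p)}{1-gp},\qquad g^\perp=1-f_g=\frac{1-g}{1-gp}.
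\end{align}
Then $\cI(g)=\langle\iota_g\rangle$. With $\Lambda(u)=\ln(1+um)$, direct substitution gives
\begin{align}
\Lambda(f_g)=\iota_g,\qquad \Lambda(1-g)=\iota_1-\iota_g,\qquad \Lambda\big(f_{g_1}(1-g_2)\big)=\iota_{g_1}-\iota_{g_1g_2},\label{eq:Lam}
\end{align}
where $\iota_1$ corresponds to the constant function $1$. We also have $f_{g^\perp}=1-g$ and
\begin{align}
\cI(g^\perp)=\ln2-\cI(g),\qquad \cI(g_1^\perp g_2^\perp)=\ln2-\cI(g_1)-\cI(g_2)+\cI(g_1g_2),\label{eq:dual}
\end{align}
because $1-g^\perp p=(1-p)/(1-gp)$ and $1-g_1^\perp g_2^\perp p=(1-p)(1-g_1g_2p)/[(1-g_1p)(1-g_2p)]$.

For $\theta\in(0,1]$, the function $\psi_\theta(s)=\ln(1-\theta+\theta e^s)$ is increasing and convex on $\mathbb R$. It satisfies
\begin{align}
\psi_\theta\circ\psi_{\theta'}=\psi_{\theta\theta'},\qquad \psi_\theta'=1-(1-\theta)e^{-\psi_\theta},\qquad \psi_\theta(\Lambda(u))=\Lambda(\theta u).\label{eq:psi}
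\end{align}

\subsection{Admissible Functions}
Call $g$ \emph{admissible} if $g$ is nonincreasing and $f_g$ is nondecreasing. If $g$ is admissible, then so is $g^\perp$.

\begin{lemma}\label{lem:adm}
For any two Gaussian mixtures $S_1$ and $S_2$, there are admissible functions $g_1$ and $g_2$ such that $I(S_j)=\cI(g_j)$ for $j=1,2$ and $I(S_1\boxtimes S_2)\leq\cI(g_1g_2)$.
\end{lemma}
\begin{IEEEproof}
A profile \eqref{eq:profile} is nonincreasing. Let a random variable $E$ take the value $1-z_k^2$ with probability $x_k^2/(1-z_k^2)$, for each $k$, and the value $0$ with the remaining probability. With $s=v^2-1$, we have $gp=\mathbb E[E/(s+E)]$, so
\begin{align}
f_g=\frac{\mathbb E[E/(s+E)]}{\mathbb E[1/(s+E)]}.
\end{align}
The derivative with respect to $s$ is minus the covariance of $E$ and $1/(s+E)$ under the law reweighted by $1/(s+E)$. It is nonnegative, so every profile is admissible.

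For $v<v'$, let $p'$ and $m'$ be the values of $p$ and $m$ at $v'$. The conditions $f_g(v')\geq f_g(v)$ and $g(v')\leq g(v)$ read
\begin{align}
\psi_{m'/m}\big(\iota_g(v)\big)\leq\iota_g(v')\leq-\psi_{p'/p}\big(-\iota_g(v)\big).
\end{align}
Both are convex constraints on $\iota_g$. Thus, if $S_j$ has Gaussian components with profiles $g_{j,i}$ and probabilities $\pi_{j,i}$, the function $g_j$ defined by $\iota_{g_j}=\sum_i\pi_{j,i}\iota_{g_{j,i}}$ is admissible. By Theorem~\ref{th:product}, it satisfies $\cI(g_j)=I(S_j)$. Finally, $\iota_{gg'}=-\ln(1-g'+g'e^{-\iota_g})$ is concave in $\iota_g$ for fixed $g'$, and by symmetry it is concave in $\iota_{g'}$ for fixed $g$. Theorem~\ref{th:product} and two applications of Jensen's inequality prove the last claim.
\end{IEEEproof}

\subsection{The Scalar Inequality}
\begin{lemma}\label{lem:scalar}
Let $g_1$ and $g_2$ be admissible with $\cI(g_1)+\cI(g_2)\geq\ln2$, and let the constants $\beta_j\in[0,1]$ satisfy $\cI(\beta_j)=\cI(g_j)$. Then $\cI(g_1g_2)\leq\cI(\beta_1\beta_2)$.
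\end{lemma}
\begin{IEEEproof}
If some $\beta_j=1$, then $g_j=1$ almost everywhere and equality holds. Assume $\beta_1,\beta_2<1$, and put
\begin{align}
\alpha=1-\beta_2,\qquad w=\frac{1}{1-\beta_1\beta_2p},\qquad r=(1-\beta_1p)\,w=e^{-\psi_\alpha(\iota_{\beta_1})}.
\end{align}
The function $r$ is positive, bounded, and nondecreasing in $v$, and $1-(1-\alpha)r=\alpha w$.

\textbf{A Rearrangement Bound}: Let $u,u':(1,\infty)\to[0,1]$ be nondecreasing functions such that $\langle\Lambda(u)\rangle$ and $\langle\Lambda(u')\rangle$ are both at least $\langle\Lambda(\alpha)\rangle$. We claim that
\begin{align}
\langle\Lambda(uu')\rangle\geq\langle\psi_\alpha(\iota_{\beta_1})\rangle+\alpha\big\langle w\,[\Lambda(u)+\Lambda(u')-\iota_{\beta_1}-\Lambda(\alpha)]\big\rangle.\label{eq:cheb}
\end{align}
The claim is symmetric in $u$ and $u'$. The sets $\{u>\alpha\}$ and $\{u'>\alpha\}$ are half-lines or empty, so we may assume that $\{u'>\alpha\}\subseteq\{u>\alpha\}$. Let $\theta$ be the infimum of $u$ on $\{u'>\alpha\}$, with $\theta=1$ if this set is empty. Then $\theta\in[\alpha,1]$ and $(u-\theta)(u'-\alpha)\geq0$ everywhere. We obtain, pointwise,
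\begin{align}
\Lambda(uu')&=\psi_\theta\big(\Lambda(uu'/\theta)\big)\nonumber\\
&\overset{(a)}{\geq}\psi_\theta\big(\psi_{\alpha/\theta}(\Lambda(u))+\Lambda(u')-\Lambda(\alpha)\big)\nonumber\\
&\overset{(b)}{\geq}\psi_\alpha(\iota_{\beta_1})+\alpha w\,[\Lambda(u)-\iota_{\beta_1}]+\big(\alpha w+(\theta-\alpha)r\big)[\Lambda(u')-\Lambda(\alpha)]\label{eq:tangent}
\end{align}
where $(a)$ follows from
\begin{align}
\Big(1+\frac{uu'm}{\theta}\Big)(1+\alpha m)-\Big(1+\frac{u\alpha m}{\theta}\Big)(1+u'm)=\frac m\theta(u-\theta)(u'-\alpha)\geq0,
\end{align}
and $(b)$ is the tangent plane bound for the convex function $(s,s')\mapsto\psi_\theta(\psi_{\alpha/\theta}(s)+s')$ at $(\iota_{\beta_1},0)$, whose slopes are computed from \eqref{eq:psi}.

The function $\Lambda(u')-\Lambda(\alpha)$ is nonpositive to the left of the set $\{u'>\alpha\}$ and positive on it. Since $r$ is nonnegative, bounded, and nondecreasing, there is a constant $r_0\geq0$ such that
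\begin{align}
\big\langle r\,[\Lambda(u')-\Lambda(\alpha)]\big\rangle\geq r_0\big\langle\Lambda(u')-\Lambda(\alpha)\big\rangle\geq0.
\end{align}
Integrating \eqref{eq:tangent} therefore proves \eqref{eq:cheb}.

\textbf{Two Opposite Bounds}: Take $u=f_{g_1}$ and $u'=1-g_2$, which are nondecreasing by admissibility. By \eqref{eq:Lam}, we have
\begin{align}
\langle\Lambda(u)\rangle=\cI(g_1)\geq\ln2-\cI(g_2)=\langle\Lambda(u')\rangle=\langle\Lambda(\alpha)\rangle,
\end{align}
so \eqref{eq:cheb} applies. Put $d_j=\iota_{g_j}-\iota_{\beta_j}$. Using \eqref{eq:Lam} and $\psi_\alpha(\iota_{\beta_1})=\iota_{\beta_1}-\iota_{\beta_1\beta_2}$, we can write \eqref{eq:cheb} as
\begin{align}
\cI(\beta_1\beta_2)-\cI(g_1g_2)\geq(1-\beta_2)\langle w(d_1-d_2)\rangle.\label{eq:b1}
\end{align}
The weight $w$ is symmetric in the two indices. Exchanging them gives
\begin{align}
\cI(\beta_1\beta_2)-\cI(g_1g_2)\geq(1-\beta_1)\langle w(d_2-d_1)\rangle.\label{eq:b2}
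\end{align}
One of the right-hand sides of \eqref{eq:b1} and \eqref{eq:b2} is nonnegative, which proves the lemma.
\end{IEEEproof}

\subsection{Completion of the Proof}
\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
\textbf{Two Gaussian Mixtures}: Let $S_1$ and $S_2$ be Gaussian mixtures with entropies $H_1$ and $H_2$, and take $g_1$ and $g_2$ from Lemma~\ref{lem:adm}. If $H_1+H_2\leq\ln2$, then Lemma~\ref{lem:scalar} gives
\begin{align}
H(S_1\boxtimes S_2)\geq\ln2-\cI(\beta_1\beta_2)=\Gamma_0(H_1,H_2),
\end{align}
where $\sqrt{\beta_j}=1-2H_b^{-1}(H_j)$. If $H_1+H_2\geq\ln2$, then Lemma~\ref{lem:scalar} applies to $g_1^\perp$ and $g_2^\perp$, which satisfy $\cI(g_j^\perp)=H_j$. By \eqref{eq:dual}, we obtain
\begin{align}
H(S_1\boxtimes S_2)\geq H_1+H_2-\cI(g_1^\perp g_2^\perp)\geq H_1+H_2-\ln2+\Gamma_0(\ln2-H_1,\ln2-H_2).
\end{align}
Thus, \eqref{eq:HR} holds in both cases.

\textbf{Equality and Monotonicity}: A constant profile is that of a BSC, so BSCs attain the first branch of $\Gamma$. For a constant $\beta<1$, the function $\beta^\perp=(1-\beta)v^2/(v^2-\beta)$ is the profile of the pure-state channel with $z^2=\beta$ and $x^2=1-\beta$. The value $\beta=1$ corresponds to two identical pure states. By \eqref{eq:dual}, the second branch of $\Gamma$ equals $\ln2-\cI(\beta_1^\perp\beta_2^\perp)$ with $\cI(\beta_j)=H_j$, so pure-state channels attain it. Since $\beta^\perp$ is pointwise nonincreasing in $\beta$, this branch is nondecreasing in $H_1$. The first branch is also nondecreasing, and the two agree on their common boundary. Hence, $\Gamma$ is nondecreasing in $H_1$.

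\textbf{An Arbitrary Source}: Let $S_1$ be arbitrary, and take $\widetilde S_1$ from Theorem~\ref{th:reduce}. We have
\begin{align}
H(S_1\boxtimes S_2)+\epsilon\geq H(\widetilde S_1\boxtimes S_2)\overset{(a)}{\geq}\Gamma\big(H(\widetilde S_1),H(S_2)\big)\overset{(b)}{\geq}\Gamma\big(H(S_1),H(S_2)\big)
\end{align}
where $(a)$ follows from the case of two Gaussian mixtures and $(b)$ follows from monotonicity. Letting $\epsilon\to0$ completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
We proved the Hirche--Reeb lower bound for an arbitrary source combined with a heralded mixture of fermionic Gaussian sources, which includes every symmetric qubit channel. Within this setting, the bound is the exact minimum for all values of the two entropies. The threshold $H_1+H_2=\ln2$ between BSCs and pure-state channels enters through the sign condition in the rearrangement bound \eqref{eq:cheb}.

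We did not prove the conjecture for two unrestricted sources. For instance, two qubit sources that both have unequal determinants are in general not covered. The Gaussian structure of the second source is used in two places: the mode relation \eqref{eq:car} and the rotation invariance in Lemma~\ref{lem:double}. Since the scalar problem is solved, a version of Theorem~\ref{th:reduce} that replaces both sources simultaneously would prove the full conjecture.

\begin{thebibliography}{99}
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 6, pp. 769--772, 1973.
\bibitem{WG} M. M. Wilde and S. Guha, ``Polar codes for classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, pp. 1175--1187, 2013.
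\bibitem{RenesBP} J. M. Renes, ``Belief propagation decoding of quantum channels by passing quantum messages,'' \emph{New J. Phys.}, vol. 19, 072001, 2017.
\bibitem{RenesDual} J. M. Renes, ``Duality of channels and codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 1, pp. 577--592, 2018.
\bibitem{HR} C. Hirche and D. Reeb, ``Bounds on information combining with quantum side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 7, pp. 4739--4757, 2018.
\bibitem{Hirche} C. Hirche, ``R\'enyi bounds on information combining,'' arXiv:2004.14408, 2020.
\bibitem{HGT} C. Hirche, X. Guan, and M. Tomamichel, ``Chain rules for R\'enyi information combining,'' arXiv:2305.02589, 2023.
\bibitem{Frenkel} P. E. Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum}, vol. 7, 1102, 2023.
\bibitem{BMP} S. Brandsen, A. Mandal, and H. D. Pfister, ``Belief propagation with quantum messages for symmetric classical-quantum channels,'' arXiv:2207.04984, 2022.
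\bibitem{AG} O. Alrabiah and V. Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347, 2026.
\bibitem{WW} H. S. Witsenhausen and A. D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 493--501, 1975.
\bibitem{Wolff} L. H. Wolff, M. Christandl, B. Durhuus, C. Hirche, and A. Winter, ``Incompressible quantum information,'' arXiv:2611.28361, 2026.
\bibitem{Stav} T. Stav, ``A strict dimension hierarchy for quantum information curves on three letters,'' arXiv:2612.44483, 2026.
\bibitem{Bravyi} S. Bravyi, ``Lagrangian representation for fermionic linear optics,'' \emph{Quantum Inf. Comput.}, vol. 5, no. 3, pp. 216--238, 2005.
\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 4, pp. 2087--2104, 2014.
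\bibitem{Hudson} R. L. Hudson, ``A quantum-mechanical central limit theorem for anti-commuting observables,'' \emph{J. Appl. Probab.}, vol. 10, no. 3, pp. 502--509, 1973.
\bibitem{GG} E. Greplov\'a and G. Giedke, ``Degradability of fermionic Gaussian channels,'' arXiv:1604.01954, 2016.
\bibitem{Petz} D. Petz, ``Monotone metrics on matrix spaces,'' \emph{Linear Algebra Appl.}, vol. 244, pp. 81--96, 1996.
\bibitem{KS} R. K\"onig and G. Smith, ``The entropy power inequality for quantum systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 3, pp. 1536--1548, 2014.
\bibitem{DT} G. De Palma and D. Trevisan, ``The conditional entropy power inequality for bosonic quantum systems,'' arXiv:1706.00440, 2017.
\bibitem{Lindblad} G. Lindblad, ``Completely positive maps and entropy inequalities,'' \emph{Commun. Math. Phys.}, vol. 40, pp. 147--151, 1975.
\end{thebibliography}
\end{document}
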